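\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\tilde{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kh}{\hat K}

\begin{document}

\title{Vanishing Hagedorn temperature of two-dimensional $\mathcal N=(1,1)$
super Yang--Mills theory with fundamental matter and a Chern--Simons term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study large-$N_c$ $\mathcal N=(1,1)$ super Yang--Mills theory in 1+1
dimensions, with fundamental matter and a Chern--Simons term, in supersymmetric
discrete light-cone quantization at arbitrary resolution $K$. Numerical work at
$K\le16$ indicated a positive Hagedorn temperature that increases with the
coupling. We prove that it is zero for all values of both couplings: at every
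$T>0$ the free energy of the bound-state gas grows exponentially with $K$, for
mesons and for glueballs. The proof uses an index argument to screen the color
flux between neighboring partons. Without the Chern--Simons term, the number of
glueballs below any fixed mass is at least $\exp(cK^{1/3})$. We also find the
exact growth rate in the free theory. Finally, we compute the mass of a typical
state at all couplings. This cutoff-scale quantity follows the coupling
dependence of the earlier fits.
\end{abstract}

\section{Introduction}

A confining gauge theory with a large number of colors $N_c$ is expected to have
a density of states that grows like $e^{M/T_H}$~\cite{Hagedorn}. Below the
Hagedorn temperature $T_H$ it behaves as a free gas of hadrons. One can ask
whether two-dimensional super Yang--Mills (SYM) theories have such a phase.
Supersymmetric Discrete Light-Cone Quantization (SDLCQ)~\cite{MSS,LP} makes the
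question concrete. It replaces the mass operator by a finite, exactly
supersymmetric matrix labeled by a resolution $K$, and the continuum limit is
$K\to\infty$.

The existing answers come from fits to spectra at small $K$. Let $g$ stand for
$g\sqrt{N_c/\pi}$. For pure $\mathcal N=(1,1)$ SYM theory, Sakai~\cite{Sakai}
obtained $1/T_H=0.676/g$, and Hiller, Proestos, Pinsky and Salwen~\cite{HPPS}
obtained $T_H\approx0.85g$. Hiller, Pinsky, Proestos, Salwen and
Trittmann~\cite{source} added fundamental matter and a Chern--Simons (CS) term,
which gives the adjoint partons a mass $\kappa$. From $K\le16$ they found
\begin{equation}
T_H\approx0.52+0.39g+0.054g^2\qquad(\kappa=1),
\label{fit}
\end{equation}
and a normalized free energy $\F$ that appeared to converge at low temperature.
They also suggested that the ratio $r_{s-w}$ of the free energies at strong and
weak coupling tends to zero. We know of no later determination of these
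quantities.

There are reasons to doubt a positive $T_H$. Gross, Klebanov, Matytsin and
Smilga~\cite{GKMS} conjectured that two-dimensional SYM theory screens
fundamental charges. Armoni, Frishman and Sonnenschein~\cite{AFS} derived a
vanishing string tension, assuming unbroken supersymmetry. Their argument does
not construct the screening state or exclude a sublinear confining potential.
For QCD with one adjoint fermion, Gross, Hashimoto and Klebanov~\cite{GHK}
discussed the expectation that $T_H\to0$ in the screening limit, and found
multi-particle continua among the single-trace states. Dempsey, Klebanov and
Pufu~\cite{DKP} explained the associated exact degeneracies by the current
algebra of massless fermions. That method does not cover scalar or massive
adjoint partons.

Here we settle the question for the SDLCQ Hamiltonian of~\cite{source}. As in
that work, $N_c=\infty$, zero modes are omitted, and every single-trace state
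counts as one species of the gas. We take $T_H$ to be the temperature below which
$\F$ stays bounded as $K\to\infty$. We show that for all $g,\kappa\ge0$ and all
$T>0$,
\begin{equation}
\liminf_{K\to\infty}\frac1K\ln\F(T,K)\;\ge\;
\frac1{50}\exp\Bigl[-3-\frac{30\kappa}{T}-\Bigl(\frac{450g}{T}\Bigr)^2\Bigr]>0
\label{main}
\end{equation}
in both the meson and the glueball sector. Thus \eqref{fit} is replaced by the
exact value $T_H=0$, and no normalization by a power of $K$ changes this. The
divergence is already produced by masses of order $\sqrt{\ln K}$, far below the
cutoff scale $M\sim K$. We have not tried to optimize any constants.

In Sec.~\ref{sec:theory} we write the supercharges in a form suited to estimates.
In Sec.~\ref{sec:spectra} we treat two limiting cases and then construct screened
states at arbitrary coupling. Section~\ref{sec:dos} gives the consequences for the
density of states and compares them with the earlier fits. The free energy and
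the ratio $r_{s-w}$ are treated in Sec.~\ref{sec:thermo}. In
Sec.~\ref{sec:discussion} we summarize and state what remains open.

\section{SYM theory with fundamentals and a CS term}
\label{sec:theory}

\subsection{Fock space and supercharges}

We write partons as letters, labeled by their integer momentum $n\ge1$. The
adjoint boson and fermion are $a_n$ and $b_n$. The boson and fermion at the left
end of a meson are $\tilde c_n$ and $\tilde d_n$, and those at the right end are
$c_n$ and $d_n$. A word $w$ has total momentum $\Kh(w)$ and fermion parity $|w|$.

Let $\mathcal W$ be the space whose orthonormal basis consists of the open words
of adjoint letters, including the empty word. An orthonormal meson basis is
obtained by attaching one end letter on each side. Glueballs are traces of two or
more adjoint letters, with $\Tr(vw)=(-1)^{|v||w|}\Tr(wv)$. The inner product of
$\Tr v$ and $\Tr w$ is the sum of the inner products of $v$ with the signed cyclic
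rotations of $w$.

The supercharges are built from three odd derivations, that is, operators obeying
$X(vw)=(Xv)w+(-1)^{|v|}v(Xw)$. The first two are
\begin{equation}
Sa_n=\sqrt n\,b_n,\quad Sb_n=\sqrt n\,a_n,\qquad
Ca_n=\frac{i\,b_n}{\sqrt n},\quad Cb_n=-\frac{i\,a_n}{\sqrt n}.
\end{equation}
The operator $S$ acts in the same way on end letters, and $C$ annihilates them.
The third derivation splits a parton. With sums over $m+n=k$,
\begin{subequations}
\label{vertices}
\begin{align}
\Delta a_k&=\sum\bigl[\alpha_{mn}b_ma_n-\alpha_{nm}a_mb_n\bigr],\qquad
\alpha_{mn}=\frac{m+2n}{2m\sqrt{nk}},\\
\Delta b_k&=\sum\Bigl[\Bigl(\frac1m+\frac1n-\frac1k\Bigr)b_mb_n
+\frac{m-n}{2k\sqrt{mn}}\,a_ma_n\Bigr],\\
\Delta c_k&=\sum\Bigl[\alpha_{mn}b_mc_n-\frac{a_md_n}{2\sqrt{mk}}\Bigr],\qquad
\Delta d_k=\sum\Bigl[\frac{b_md_n}{m}-\frac{a_mc_n}{2\sqrt{mn}}\Bigr],\\
\Delta\tilde c_k&=\sum\Bigl[\frac{\tilde d_ma_n}{2\sqrt{nk}}
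-\alpha_{nm}\tilde c_mb_n\Bigr],\qquad
\Delta\tilde d_k=\sum\Bigl[\frac{\tilde d_mb_n}{n}
+\frac{\tilde c_ma_n}{2\sqrt{mn}}\Bigr].
\end{align}
\end{subequations}
These are the vertices of~\cite{MSS,source}, with constant phases absorbed into
the oscillators.\footnote{The mode expansion printed in~\cite{source} has an extra
factor $1/\sqrt2$ in the terms $b_md_n$ and $\tilde d_mb_n$. We give the value
required by supersymmetry. None of our results depends on this coefficient.}
The adjoint $\Delta^\dagger$ joins two neighboring letters, with a sign given by
the parity of the preceding segment. In a trace it acts on all cyclically
neighboring pairs. Since $\alpha_{mn}^2=m^{-2}+(4nk)^{-1}$,
\begin{equation}
0\le\alpha_{mn}-\frac1m\le\frac1{2\sqrt{nk}}.
\label{alpha}
\end{equation}

\subsection{The mass eigenvalue problem}

Up to normalization, $Q^+$ is $S$ and $Q^-$ is
\begin{equation}
Q=g(\Delta+\Delta^\dagger)+\kappa C,\qquad M^2=KQ^2\quad\text{on }\Kh=K.
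\end{equation}
We will need the superalgebra on open words, which are not color singlets:
\begin{equation}
S^2=\Kh,\qquad\{S,Q\}=0\qquad\text{on }\mathcal W.
\label{algebra}
\end{equation}
The anticommutator of two odd derivations is a derivation, so it can be evaluated
on single letters. This gives $S^2=\Kh$ and $\{S,C\}=0$ at once. From
\eqref{vertices},
\begin{equation}
S\Delta a_k=\sum\Bigl[\frac{n-m}{2\sqrt{mnk}}\,a_ma_n
-\frac1{\sqrt k}\Bigl(1+\frac nm+\frac mn\Bigr)b_mb_n\Bigr]=-\sqrt k\,\Delta b_k,
\label{check}
\end{equation}
so $\{S,\Delta\}a_k=0$. The operator $\{S,\Delta\}$ commutes with $S$, because
$\Delta$ commutes with $S^2$. It therefore annihilates $b_k$ as well. Taking the
adjoint gives $\{S,\Delta^\dagger\}=0$, and \eqref{algebra} follows.

Bosons and fermions have the same spectrum. In each sector we let $M_\nu$ run over
the bosonic masses at resolution $K$, and define
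\begin{equation}
N(M^2,K)=\#\{\nu:M_\nu\le M\},\qquad Z(T,K)=\sum_\nu e^{-M_\nu/T}.
\end{equation}
The first is the cumulative distribution function (CDF). The growth rate of the
second is
\begin{equation}
\sigma(T;g,\kappa)=\liminf_{K\to\infty}K^{-1}\ln Z(T,K).
\end{equation}

\section{Meson and glueball spectra}
\label{sec:spectra}

\subsection{Limiting cases}
\label{sec:limits}

At $g=0$, a word with adjoint momenta $n_1,\dots,n_j$ has
$M^2=\kappa^2K\sum1/n_i\ge j^2\kappa^2$. There are $2^{j+1}\binom{K-1}{j+1}$ bosonic
mesons with $j$ adjoint partons. Hence $Z\le e^{\kappa/T}(1+2e^{-\kappa/T})^{K-1}$,
and in the meson sector
\begin{equation}
\sigma(T;0,\kappa)\le2e^{-\kappa/T}.
\label{freeupper}
\end{equation}

At $\kappa=0$, consider the words in which every letter has momentum one. They
cannot split, so $\|Q\Psi\|^2=g^2\langle\Psi,\Delta\Delta^\dagger\Psi\rangle$ on
their span. The only adjoint vertices that enter are
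\[
\Delta a_2=\frac32\,\frac{b_1a_1-a_1b_1}{\sqrt2},\qquad\Delta b_2=\frac32\,b_1b_1.
\]
Let $\psi_s^\dagger$ be the fermion operator that turns $a_1$ into $b_1$ at
position $s$. The pair at positions $s,s+1$ then contributes to
$\Delta\Delta^\dagger$ the term
\begin{equation}
\tfrac98\,(\psi_s^\dagger-\psi_{s+1}^\dagger)(\psi_s-\psi_{s+1}).
\end{equation}
This is a chain of free fermions. The same chain is familiar from the
$su(1|1)$ sector of $\mathcal N=4$ SYM theory~\cite{su11}.

For glueballs with $K\ge3$ the chain is periodic, and the trace imposes zero total
lattice momentum. The restriction of $M^2$ to our subspace has the eigenvalues
\begin{equation}
\frac92g^2K\sum_{k\in I}\sin^2\frac{\pi k}{K},\qquad
I\subset\mathbb Z_K,\quad\sum_{k\in I}k\equiv0\pmod K.
\label{chain}
\end{equation}
By the min--max principle these bound the ordered eigenvalues of the full theory
from above. As a check, \eqref{chain} gives $81g^2/4$ at $K=3$ and $18g^2$ at
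$K=4$, both of which occur in the spectra of~\cite{MSS}.

Now take $I=J\cup(-J)$ with $J\subset\{1,\dots,r\}$ and $r<K/2$. This gives $2^r$
bosonic states with $M^2\le9\pi^2g^2r^3/K$. For every fixed $M>0$ and large $K$,
therefore,
\begin{equation}
N(M^2,K)\ge2^{\lfloor(M^2K/9\pi^2g^2)^{1/3}\rfloor}
\qquad(\text{glueballs},\ \kappa=0).
\label{stretched}
\end{equation}
An accumulation of light states was seen numerically in~\cite{ALP,HPPS,HHPST}.
Equation~\eqref{stretched} proves that their number outgrows every power of $K$.

For mesons we use the end letters $\tilde c_1$ and $c_1$. Each end bond contributes
at most $9/8$ to $\Delta\Delta^\dagger$. The remaining open chain has one-particle
energies $\frac92\sin^2[\pi k/2(K-2)]$, with $0\le k\le K-3$. Fill the even subsets
of $\{0,\dots,r\}$, where $r=\lfloor\theta K\rfloor$ and $0<\theta<1$. This gives
$2^r$ states with
\[
M^2\le\bigl(\tfrac{3\pi^2}{8}+o(1)\bigr)g^2\theta^3K^2\le4g^2\theta^3K^2
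\]
for large $K$. Hence $\sigma\ge\theta\ln2-2g\theta^{3/2}/T$, and the choice
$\theta=(T/4g)^2$ yields
\begin{equation}
\sigma(T;g,0)\ge\frac{T^2}{100g^2}\qquad(\text{mesons},\ T<4g).
\label{stronglower}
\end{equation}

When $\kappa>0$ all these states have masses of order $\kappa K$, so the general
case needs a different construction.

\subsection{Screening of a single link}

Fix an integer $\Lambda\ge1$. We call a letter \emph{soft} if its momentum is at
most $\Lambda$, and \emph{hard} otherwise. Put $h=1+\ln\Lambda$ and
$\eps=\sqrt{h/\Lambda}$. We will use
\begin{equation}
\sum_{m\le\Lambda}\frac1m\le h,\qquad\sum_{m>\Lambda}\frac1{m^2}\le\frac1\Lambda,
\qquad\frac1k\sum_{m<k}\frac1m\le\eps^2\quad(k\ge\Lambda).
\label{sums}
\end{equation}

A hard parton at angle $y$ on the light-like circle emits soft fermions mainly in
the state
\begin{equation}
\beta_y=\sum_{m=1}^{\Lambda}\frac{e^{imy}}{m}\,b_m.
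\end{equation}
The soft word between hard partons at $y$ and $y'$ is thus governed by the
following odd Hermitian operator on $\mathcal W$:
\begin{equation}
D=Q+g(A+A^\dagger),\qquad Aw=(-1)^{|w|}w\beta_{y'}-\beta_yw.
\end{equation}
In the empty word, $\langle D^2\rangle=g^2\|\beta_{y'}-\beta_y\|^2$, which is the
confining Coulomb potential. A suitable cloud of soft partons removes almost all of
it. To find the cloud we combine two ideas of Witten~\cite{Witten}: an index forces
a zero mode, and a deformation localizes it. Here the deformation is by the other
supercharge.

\begin{lemma}
\label{lem:cloud}
For all $g,\kappa,y,y'$ there is an even unit vector $\Omega_{yy'}\in\mathcal W$,
made of words with $\Kh\le\Lambda$, such that $\|D\Omega_{yy'}\|\le12g\eps$.
\end{lemma}

\begin{proof}
For $g=0$ take the empty word. Otherwise let $t=4g\sqrt h/\Lambda$, and let $\Pi$
project onto $\Kh\le\Lambda$. At each positive momentum $S$ pairs the even and odd
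states, and only the empty word is unpaired. The even part of $\Pi\mathcal W$
therefore has one more dimension than the odd part. Since $\Pi(D+tS)$ maps the
first into the second, there is an even unit vector $\Phi\in\Pi\mathcal W$ with
\begin{equation}
\Pi D\Phi=-tS\Phi.
\label{zeromode}
\end{equation}

We have $\{S,A\}w=w(S\beta_{y'})-(S\beta_y)w$ and $\|S\beta_y\|^2\le h$. Together
with \eqref{algebra} this gives $\|\{S,D\}\|\le4g\sqrt h$. The real part of the inner
product of \eqref{zeromode} with $S\Phi$ reads
\[
t\langle\Phi,\Kh\Phi\rangle=-\tfrac12\langle\Phi,\{S,D\}\Phi\rangle\le2g\sqrt h,
\]
so $\langle\Phi,\Kh\Phi\rangle\le\Lambda/2$.

Let $\chi=\max(0,1-\Kh/\Lambda)$. Then
$\|\chi\Phi\|\ge\langle\Phi,\chi\Phi\rangle\ge1/2$. Since $\chi=\chi\Pi$ commutes with
$Q$ and $S$,
\[
D\chi\Phi=-tS\chi\Phi+g[A+A^\dagger,\chi]\Phi.
\]
The first term has norm at most $t\sqrt\Lambda\,\|\chi\Phi\|=4g\eps\|\chi\Phi\|$.
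For the second, note that attaching $b_m$ has amplitude $1/m$ and changes $\chi$ by
at most $m/\Lambda$. Different $m$ give orthogonal states. Each of the four terms in
$[A+A^\dagger,\chi]$ thus has norm at most $\Lambda^{-1/2}\le\eps$. The vector
$\Omega_{yy'}=\chi\Phi/\|\chi\Phi\|$ satisfies
$\|D\Omega_{yy'}\|\le4g\eps+8g\eps$.
\end{proof}

\subsection{Screened states at arbitrary coupling}

We localize the hard partons with the wave packets
\begin{equation}
u_y=\sum_pf(p)e^{ipy}a_p,\qquad
f(p)=\Lambda^{-1/2}\Bigl|\sin\frac{\pi p}{2\Lambda}\Bigr|
\quad(2\Lambda\le p\le4\Lambda),
\end{equation}
where $f=0$ outside this range. The packet $\tilde u_y$ is defined in the same way
with $\tilde c_p$. Since $f^2=[1-\cos(\pi p/\Lambda)]/2\Lambda$, the $\Lambda$ packets
with $y=2\pi s/\Lambda$, $s=1,\dots,\Lambda$, are orthonormal. A unit shift changes
$f$ by $2\sin(\pi/4\Lambda)$ in norm, so
\begin{equation}
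\|f(\cdot+m)-f\|\le2m/\Lambda.
\label{shift}
\end{equation}

\begin{lemma}
\label{lem:packet}
The packets have the following properties.
\begin{enumerate}
\item[(i)] $\Delta u_y=\beta_yu_y-u_y\beta_y+\rho$, where $\|\rho\|\le5\eps$ and every
word of $\rho$ contains a hard letter.
\item[(ii)] For a soft letter $x$,
\[
\Delta^\dagger(xu_y)=\langle\beta_y,x\rangle u_y+e(x),\qquad
\Delta^\dagger(u_yx)=-\langle\beta_y,x\rangle u_y+e'(x),
\]
where $\sum_x\|e(x)\|^2$ and $\sum_x\|e'(x)\|^2$ are at most $9\eps^2$.
\item[(iii)] $\|\Delta^\dagger(u_yu_{y'})\|\le\eps$ and $\|Cu_y\|\le\Lambda^{-1/2}$.
\end{enumerate}
The same holds with $u_y$ replaced by $\tilde u_y$, omitting the terms with a letter
to its left.
\end{lemma}

\begin{proof}
(i) Up to a phase, the coefficient of $b_ma_n$ in $\rho$ is
\[
f(k)\Bigl(\alpha_{mn}-\frac1m\Bigr)+\mathbf 1_{m\le\Lambda}\frac{f(k)-f(n)}{m}
+\mathbf 1_{m>\Lambda}\frac{f(k)}{m},\qquad k=m+n.
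\]
By \eqref{alpha}, \eqref{sums} and \eqref{shift}, the three terms have norms at most
$\eps/2$, $2\eps$ and $\eps$. The words $a_nb_m$ give an orthogonal contribution of the
same size, and $\frac72\sqrt2<5$. For $\tilde u_y$ there is only one such
contribution, plus the words $\tilde d_ma_n$, whose norm is at most $\eps/2$. Every word
has two letters and momentum above $2\Lambda$, so one of its letters is hard.

(ii) We have $\Delta^\dagger(b_mu_y)=\sum_nf(n)e^{iny}\alpha_{mn}a_{m+n}$. Replacing
$\alpha_{mn}$ by $1/m$ costs at most $1/(4\Lambda)$, and replacing $f(n)$ by $f(m+n)$
then costs at most $2/\Lambda$. Two bosons with momenta $m,n$ join with an amplitude of
modulus at most $1/(2\sqrt{mn})$. Hence
\begin{equation}
\|e(b_m)\|\le\frac9{4\Lambda},\qquad\|e(a_m)\|\le\frac1{\sqrt{8m\Lambda}},
\label{joinerr}
\end{equation}
and likewise for $e'$. Summing the squares over $m\le\Lambda$ gives the claim.

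(iii) Each amplitude in $\Delta^\dagger(u_yu_{y'})$ is at most
$\sum_pf(p)f(k-p)/(4\Lambda)\le1/(4\Lambda)$, and at most $4\Lambda$ of them are nonzero.
The bound on $Cu_y$ is immediate.
\end{proof}

We can now string packets and clouds together.

\begin{theorem}
\label{thm:states}
Let $j,\Lambda\ge1$ and $K\ge25j\Lambda$ be integers, and put
$m_\Lambda=\kappa+30g\sqrt{1+\ln\Lambda}$. At resolution $K$, the meson and glueball
sectors each contain $\Lambda^j$ orthonormal bosonic states with
\begin{equation}
\langle M^2\rangle\le9jK\,m_\Lambda^2/\Lambda.
\end{equation}
\end{theorem}

\begin{proof}
\emph{The meson states.} Define a linear isometry by $[w]=w\,c_{K-\Kh(w)}$. It appends
a last letter, the \emph{anchor}, which carries the remaining momentum. For
$y_1,\dots,y_j$ among the $\Lambda$ angles above, let
\begin{equation}
\Psi=\bigl[\tilde u_{y_1}\Omega_{y_1y_2}u_{y_2}\Omega_{y_2y_3}\cdots
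u_{y_j}\Omega_{y_j0}\bigr].
\label{trial}
\end{equation}
The anchor has momentum at least $20\Lambda$. A word decomposes uniquely into its hard
letters and the soft strings between them. Inner products of concatenations with a
fixed pattern therefore factorize, and the $\Lambda^j$ states \eqref{trial} are
orthonormal. We number the hard letters $1,\dots,j+1$, and let cloud $i$ be the one that
follows hard letter $i$.

\emph{The anchor.} It acts as a packet at $y=0$. Indeed, by \eqref{alpha} and
\eqref{sums},
\[
\Delta c_k=\sum_{m\le\Lambda}\frac1m\,b_mc_{k-m}+\rho_k,\qquad\|\rho_k\|\le3\eps
\qquad(k\ge2\Lambda),
\]
and the displayed sum turns $[w]$ into $[w\beta_0]$. The anchor absorbs a soft letter $x$
with amplitude $\langle\beta_0,x\rangle$, up to a remainder that obeys \eqref{joinerr}
uniformly in $k$. It absorbs a neighboring packet with amplitude at most
$\sum_pf(p)/(4\Lambda)\le\eps$. Thus the bounds of Lemma~\ref{lem:packet} apply to it.

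\emph{The terms of $Q\Psi$.} All factors in \eqref{trial} are even, so $Q$ passes through
them without signs. It acts inside a cloud, on a hard letter, or across a boundary between
factors. The leading terms in Lemma~\ref{lem:packet}(i) supply $gA$ on each cloud, and
those in (ii) supply $gA^\dagger$. With the action of $Q$ inside the cloud they form $D$.
The complete list of terms is as follows.
\begin{center}
\begin{tabular}{ll}
\hline\hline
Term & Bound on its norm\\
\hline
$D$ acting on cloud $i$ & $12g\eps$\\
joining remainder at the left end of cloud $i$ & $3g\eps$\\
joining remainder at the right end of cloud $i$ & $3g\eps$\\
joining of two hard letters when cloud $i$ is empty & $g\eps$\\
splitting remainder of hard letter $i$ & $9g\eps$\\
$\kappa C$ acting on hard letter $i$ & $\kappa\Lambda^{-1/2}$\\
\hline\hline
\end{tabular}
\end{center}
For the second line, write the nonempty part of the cloud as $\sum_xx\,\Omega^x$, with
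$\sum_x\|\Omega^x\|^2\le1$. The remainder is at most
$g\sum_x\|e'(x)\|\|\Omega^x\|\le3g\eps$ by the Cauchy--Schwarz inequality. The third line is
obtained in the same way. For the fifth, separate $\rho$ into its soft--hard, hard--soft and
hard--hard parts. Each is inserted isometrically, so the total is at most
$\sqrt3\,g\|\rho\|\le9g\eps$. The other lines follow directly from the two lemmas.

Let $R_i$ be the sum of the terms with label $i$. Then
\begin{equation}
Q\Psi=\sum_{i=1}^{j+1}R_i,\qquad\|R_i\|\le m_\Lambda/\sqrt\Lambda.
\label{Ri}
\end{equation}

\emph{Near orthogonality.} In a given word, find the first hard letter that ends an odd
initial segment, and let $\ell$ be the number of hard letters before it. If there is no such
letter, let $\ell$ be the total number of hard letters. In a word of $R_i$, everything up to
hard letter $i-1$ is untouched, so $\ell\ge i-1$. The original hard letter $i+2$ ends an odd
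segment and has at most $i+2$ hard letters before it. If that letter does not exist, the
word has at most $i+2$ hard letters in all. Hence $i-1\le\ell\le i+2$, and each word occurs
in at most four of the $R_i$. It follows that
\[
\|Q\Psi\|^2\le4(j+1)m_\Lambda^2/\Lambda\le8j\,m_\Lambda^2/\Lambda,
\]
which proves the theorem for mesons.

\emph{Glueballs.} Use an adjoint anchor, $[w]=w\,a_{K-\Kh(w)}$, and take
\[
\Psi=\Tr\bigl[\Omega_{0y_1}u_{y_1}\Omega_{y_1y_2}\cdots u_{y_j}\Omega_{y_j0}\bigr].
\]
The anchor now acts as a packet at $y=0$ on both sides, with the same bounds. Its momentum
is at least $19\Lambda$. Call a letter \emph{heavy} if its momentum exceeds $8\Lambda$. No
other letter is heavy, even after two packets have joined. A unique heavy letter fixes an
origin on the cyclic word, so inner products are the same as for open words.

The one exception is the splitting remainder of the anchor. There the first daughter, the
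second, or both are heavy. Each case again fixes an origin, so this term is at most
$\sqrt3\cdot3g\eps\le9g\eps$. Collect the terms of $\Omega_{0y_1}$ and the last two lines of
the table for the anchor into $R_0$. Then $R_0,\dots,R_j$ obey the bound in \eqref{Ri}, and
the orthogonality argument applies to $R_1,\dots,R_j$. Therefore
$\|Q\Psi\|\le(1+2\sqrt j)\,m_\Lambda/\sqrt\Lambda\le3m_\Lambda\sqrt{j/\Lambda}$.
\end{proof}

\section{Density of states and Hagedorn temperature}
\label{sec:dos}

\subsection{A lower bound on the number of states}

Each state in Theorem~\ref{thm:states} has at least half of its weight on eigenvalues
$M^2\le18jKm_\Lambda^2/\Lambda$. The projector onto these eigenvalues therefore has trace at
least $\Lambda^j/2$. Choosing $\Lambda=\lfloor K/25j\rfloor\ge K/50j$, we obtain in both
sectors
\begin{equation}
N\bigl((30j\,m_K)^2,K\bigr)\ge\frac12\Bigl(\frac K{50j}\Bigr)^j,\qquad K\ge25j.
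\label{cdf}
\end{equation}
The power $K^j$ is the one produced by $j+1$ particles moving freely around the light-like
circle. At $g=0$ we have $m_K=\kappa$, so the CDF diverges at a fixed mass.

In general $m_K=O(\sqrt{\ln K})$, and the Boltzmann factor of these states falls more slowly
than any power of $K$. For fixed $j$ and $T$ they contribute at least $K^{j-o(1)}$ to $Z$.
Thus $Z$ outgrows every power of $K$ even if we discard all masses above $\ln K$, in any
fixed units.

\subsection{Hagedorn temperature}

\begin{theorem}
\label{thm:TH}
For all $g,\kappa\ge0$ and $T>0$, in both sectors,
\begin{equation}
\sigma(T;g,\kappa)\ge\frac{e^{-B}}{50},\qquad
B=3+\frac{30\kappa}T+\Bigl(\frac{450g}{T}\Bigr)^2.
\end{equation}
In particular, there is no $T_0>0$ for which $N(M^2,K)\le e^{o(K)}e^{M/T_0}$ holds uniformly
in $M$.
\end{theorem}

\begin{proof}
The function $x\mapsto e^{-\sqrt x/T}$ is positive, decreasing and convex. Restrict the trace
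that defines $Z$ to the states of Theorem~\ref{thm:states} and apply Jensen's inequality to
each. This gives
\[
\ln Z\ge j\ln\Lambda-\frac{3m_\Lambda}{T}\sqrt{\frac{jK}{\Lambda}}.
\]
Now hold $\Lambda$ fixed and take $j=\lfloor K/25\Lambda\rfloor$, to find
\begin{equation}
\sigma\ge\frac1{25\Lambda}\Bigl(\ln\Lambda-\frac{15m_\Lambda}T\Bigr).
\label{balance}
\end{equation}
Since $(450g/T)\sqrt h\le\frac12h+\frac12(450g/T)^2$, the bracket is at least
$1+\frac12(\ln\Lambda-B)$. The choice $\Lambda=\lceil e^B\rceil\le2e^B$ proves the bound.
Finally, the stated estimate on $N$ would imply $Z\le e^{o(K)}$ for $T<T_0$, which contradicts
$\sigma>0$.
\end{proof}

Equation~\eqref{balance} shows the mechanism. Each screened parton brings an entropy
$\ln\Lambda$ at a cost in mass of order $\sqrt{\ln\Lambda}$ at most. The entropy wins at every
temperature.

\subsection{Comparison with fits to the spectrum}

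The fits in~\cite{source} use the range of masses between the gap and the inflection point of
the CDF. To see which scale they probe, we locate the bulk of the spectrum.

\begin{theorem}
\label{thm:typical}
For every $\delta>0$, the fraction of meson states with $|M^2/K^2-\mu^2|>\delta$ is $O(1/K)$,
where
\begin{equation}
\mu^2=\frac43\kappa^2\ln\frac32
+\Bigl[\frac83\operatorname{Li}_2\Bigl(\frac13\Bigr)+\frac23\ln^2\frac32\Bigr]g^2
\approx0.541\kappa^2+1.086g^2.
\label{mu}
\end{equation}
\end{theorem}

\begin{proof}
Represent a word by cutting the interval $[0,K]$ into its letters. At each of the $K-1$ interior
integers there are three choices: no cut, a cut followed by a boson, or a cut followed by a
fermion. One more choice fixes the statistics of the first letter. In the uniform average
$\mathbb E$ over words these choices are independent, apart from the exclusion of the uncut
interval, whose probability $3^{1-K}$ is negligible. With $H=Q^2$, the normalized trace of
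$(H-\mu^2K)^2$ is
\begin{equation}
\mathbb E\,(H_{ww}-\mu^2K)^2+\mathbb E\sum_{w'\ne w}|H_{w'w}|^2.
\label{variance}
\end{equation}
By Chebyshev's inequality it is enough to show that this is $O(K)$.

From \eqref{vertices} and \eqref{check},
\begin{equation}
\|\Delta a_k\|^2=\|\Delta b_k\|^2=2\sum_{m<k}\Bigl(\frac1{m^2}+\frac1{4mk}\Bigr).
\label{norms}
\end{equation}
These norms, and those for the end letters, are bounded uniformly in $k$. Different letters have
orthogonal images, so a single splitting or joining is a bounded operator. Moves on disjoint
letters anticommute and cancel in $Q^2$. Hence $Hw$ is a sum of at most $K$ vectors of bounded
norm, each of which alters a window of at most three consecutive letters. A word $w'\ne w$ differs
from $w$ at some point of the interval, and so arises from at most three windows. The second term
of \eqref{variance} is therefore $O(K)$.

The diagonal element $H_{ww}=\|Qw\|^2$ is a sum of bounded contributions from letters and
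neighboring pairs. Changing one choice changes it by a bounded amount, so its variance is $O(K)$ by
the Efron--Stein inequality~\cite{ES}. To find its mean, use
$\Tr\Delta\Delta^\dagger=\Tr\Delta^\dagger\Delta$ and the fact that letters of momentum $k$ occur
with density $\frac23\,3^{1-k}\,\frac23$. This gives
\[
\mathbb E\,H_{ww}=K\sum_{k\ge1}\frac43\,3^{-k}
\Bigl(\frac{\kappa^2}k+2g^2\|\Delta a_k\|^2\Bigr)+O(1)=\mu^2K+O(1).\qedhere
\]
\end{proof}

The CDF thus rises to about $3^K$ states over a mass range $\mu K$. The average slope of $\ln N$
over this range has the finite limit $(\ln3)/\mu$, although $T_H=0$. Table~\ref{tab} shows that the
fitted temperatures stay between about $0.7\mu$ and $0.8\mu$ while changing by a factor of more than
five. This comparison is not a derivation of \eqref{fit}, which depends on the fitting window. It
does suggest that the fits measure the cutoff scale.

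\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\hline\hline
$g$ & 0 & 0.5 & 1 & 2 & 4\\
\hline
fit \eqref{fit} of Ref.~\cite{source} & 0.52 & 0.73 & 0.96 & 1.52 & 2.94\\
$\mu$ from \eqref{mu} & 0.74 & 0.90 & 1.28 & 2.21 & 4.23\\
ratio & 0.71 & 0.81 & 0.76 & 0.69 & 0.70\\
\hline\hline
\end{tabular}
\caption{The published fit to the Hagedorn temperature and the typical value of $M/K$, in units
where $\kappa=1$.}
\label{tab}
\end{table}

\section{Finite temperature results}
\label{sec:thermo}

\subsection{The free energy}

The normalized free energy of~\cite{source} can be written as
\begin{equation}
\F=\frac{T^2}{2\pi(K-1)}\sum_\nu\sum_{q\ge0}\frac{x_{\nu q}\mathbf K_1(x_{\nu q})}{(2q+1)^2},
\qquad x_{\nu q}=\frac{(2q+1)M_\nu}T.
\end{equation}
The representation $x\mathbf K_1(x)=\int_0^\infty e^{-\sqrt{x^2+p^2}}dp$ shows that
$x\mathbf K_1(x)$ is decreasing and lies between $e^{-x}$ and $(1+x)e^{-x}$. Hence
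\begin{equation}
\frac{T^2}{2\pi(K-1)}\,Z\le\F\le\frac{\pi T^2}{16(K-1)}\Bigl(1+\frac{M_{\max}}T\Bigr)Z.
\end{equation}
Since $Q$ is a sum of $O(K)$ bounded terms, $M_{\max}=O(K^{3/2})$. Thus $\F$ and $Z$ have the same
exponential growth rate, and Theorem~\ref{thm:TH} proves \eqref{main}. The states counted in
\eqref{cdf} with $j=2$ are already enough to overcome the normalization by $K-1$.

\subsection{An exact result for the free theory}

For mesons at $g=0$ the rate is a true limit and can be found exactly:
\begin{equation}
\sigma(T;0,\kappa)=\sup_{\tau>0}\Bigl[p(\tau)-\frac1{4\tau T^2}\Bigr],\qquad
2\sum_{n\ge1}e^{-np(\tau)-\tau\kappa^2/n}=1.
\label{exact}
\end{equation}
The second equation has a unique solution, and $0<p\le\ln3$.

To derive this, regard the terms of that sum as the step probabilities of a random walk, and let $U_l$
be the probability that the walk visits $l$. Summing over words gives
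\[
Y_K(\tau)\equiv\sum_\nu e^{-\tau M_\nu^2/K}=2\sum_{l=0}^{K-2}(K-1-l)\,e^{pl}\,U_l.
\]
We have $U_l\le1$, and by the renewal theorem $U_l$ tends to the inverse of the mean step. So
$Y_K\le K^2e^{pK}$ and $K^{-1}\ln Y_K\to p$. The inequality
$M/T\le\tau M^2/K+K/(4\tau T^2)$ now shows that $\sigma$ is at least the supremum in \eqref{exact}, which
we call $\sigma_0$. For the opposite bound we use
\[
e^{-M/T}=\frac{\sqrt K}{2T\sqrt\pi}\int_0^\infty\frac{d\tau}{\tau^{3/2}}\,
e^{-K/(4\tau T^2)-\tau M^2/K}.
\]
Sum over states, bound $K-1$ of the $K$ factors $e^{p-1/(4\tau T^2)}$ by $e^{\sigma_0}$, and use $e^p\le3$ in
the last one. The result is $Z\le3K^{5/2}e^{(K-1)\sigma_0}$, which completes the derivation.

The rate is very small at low temperature. By \eqref{freeupper}, $1/\sigma$ exceeds $10^4$ at
$T=0.1\kappa$. This is why the free energy can appear to converge at $K\le16$.

\subsection{Strong and weak coupling}

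The estimate $r_{s-w}\approx1/[2(K-1)]$ in~\cite{source} assumes that the massless states dominate both free
energies, with a single pair of them at strong coupling. By \eqref{main}, neither free energy is dominated in
this way as $K\to\infty$ at fixed $T$.

That work also identifies the strongly coupled theory with the theory at $\kappa=0$. With this
identification we can find the limit of the ratio. From \eqref{freeupper} and \eqref{stronglower}, for mesons
and $T<4g$,
\begin{equation}
\liminf_{K\to\infty}\frac1K\ln\frac{\F(T,K;g,0)}{\F(T,K;0,\kappa)}
\ge\frac{T^2}{100g^2}-2e^{-\kappa/T}.
\end{equation}
For any $g,\kappa>0$ the right side is positive at all sufficiently low temperatures. At $g=4\kappa$ it is
positive for $T\le0.07\kappa$. In this range the ratio diverges exponentially instead of tending to zero.

If the CS term is kept in the numerator, both free energies still grow exponentially, but our bounds do not
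decide which grows faster.

\section{Discussion}
\label{sec:discussion}

We have shown that the SDLCQ bound-state gas of $\mathcal N=(1,1)$ SYM theory has no continuum free energy at
any positive temperature. This holds for mesons and glueballs and for all values of the Yang--Mills and CS
couplings. It includes the pure theory, for which positive Hagedorn temperatures were reported
in~\cite{Sakai,HPPS}. The result does not conflict with any spectrum computed at finite $K$. It concerns the
extrapolation of those spectra.

The proof uses two features of the theory. Supersymmetry pairs all nonempty words on a link, which leaves an index
equal to one. In addition, the sources at the ends of the link violate $\{Q^+,Q^-\}=0$ only by a term of size
$g\sqrt{\ln\Lambda}$. No expansion in the coupling and no assumption about the vacuum is needed.

The natural interpretation is the one given for adjoint QCD in~\cite{GHK,DKP}. Many single-trace states describe
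several screened particles, and counting each of them as a new species makes the sum diverge. On this reading it is
the description as a free gas of single-trace states that fails, and the field theory itself may well have sensible
thermodynamics.

Two questions remain open. The first concerns the opposite order of limits, in which $K\to\infty$ at fixed $M$ before
the sum over masses is taken. We have shown that the CDF then diverges at $g=0$, and for glueballs at $\kappa=0$. In the
other cases our mass bounds contain a factor $\sqrt{\ln K}$, which comes from the emission of soft scalars and which we
have not removed. The second question is the limit of $r_{s-w}$ with $\kappa>0$ in both theories. It requires sharper
bounds on $\sigma$ at strong coupling.

\end{document}
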